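\documentclass{article}
\title{A short proof of the Hammerlindl--Ures theorem\\ on the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ws}{W^s}
\newcommand{\Wu}{W^u}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{notation}{\bf Notation}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof that, in the homotopy class of a hyperbolic
    automorphism of $\T^3$, a conservative partially hyperbolic diffeomorphism
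    which fails to be ergodic is conjugate to the automorphism. The proof uses
    neither transverse measures, nor the classification of expansive systems,
    nor dynamical coherence.
\end{abstract}

\section{Introduction}

A failure of ergodicity places strong restrictions on a partially hyperbolic
system. This note gives a short proof of one such restriction, due to
Hammerlindl and Ures \cite{HU}.

\begin{thm} \label{mainthm}
    Let $A$ be a hyperbolic automorphism of $\T^3$, and let $f$ be a $C^2$
    conservative partially hyperbolic diffeomorphism in the homotopy class of
    $A$. Then $f$ is ergodic or topologically conjugate to $A$.
\end{thm}

Partial hyperbolicity is meant in the point-wise sense, as in \cite{HU}. The
link between ergodicity and the geometry of the invariant bundles is
accessibility. Pugh and Shub conjectured that it implies ergodicity, and in
dimension three this is known.

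\begin{thm}
    [Hertz-Hertz-Ures \cite{HHU-acc}, Burns-Wilkinson \cite{BW}] \label{accerg}
    A $C^2$ conservative partially hyperbolic diffeomorphism with
    $\dim \Ec = 1$ is ergodic whenever it is accessible.
\end{thm}

Theorem \ref{mainthm} therefore follows from the next statement, which is the
one we prove.

\begin{thm} \label{nonaccthm}
    Let $f$ and $A$ be as in Theorem \ref{mainthm}. If $f$ is not accessible,
    then the Franks semiconjugacy from $f$ to $A$ is a homeomorphism.
\end{thm}

Gan and Shi \cite{GS} later showed that every $f$ as in Theorem \ref{mainthm}
is ergodic. Their argument starts from the conjugacy in the non-accessible
case, so it depends on the result proved here. See \cite{Feng} for the present
state of the problem on other 3-manifolds.

Two routes to the conjugacy are in the literature. The original one \cite{HU}
begins with a structure theorem of Hertz, Hertz, and Ures \cite{HHU-nil} and
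with Novikov's theorem. It then applies existence, finiteness, and uniqueness
theorems for holonomy invariant measures \cite{Plante, HH}, studies the Anosov
dynamics on boundary leaves, proves that $f$ is expansive, and ends with
Vieitez's classification of expansive diffeomorphisms in dimension three
\cite{Vieitez}. The second route is that of Hammerlindl and Shi \cite{HS}, who
obtain much more: even without an invariant volume, a non-accessible $f$ is
Anosov. They build on Potrie's work on dynamical coherence and global product
structure \cite{Potrie}, which in turn rests on the branching foliations of
Burago and Ivanov \cite{BI}.

We keep the starting point of \cite{HU}, namely the structure theorem and
Novikov's theorem, and replace all of the later steps with elementary
arguments. The main observation is that one linear coordinate of the
semiconjugacy has the leaves tangent to $\Es \oplus \Eu$ as its level sets,
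and that this follows from recurrence and a count of connected components.
Injectivity is then a question about two transverse foliations of a plane.
No center curve appears in the argument.

Several ingredients are borrowed. Proposition \ref{foliation} follows the first
step of \cite{HU}. Lemma \ref{slab} is known in stronger forms \cite{BBI2},
\cite[Section 5]{Potrie}. We include a quick proof, which uses Novikov's
ordering of leaves \cite{Novikov} and, in the spirit of Sullivan
\cite{Sullivan}, the homology classes of closed transversals. The use of the
Poincar\'e--Bendixson theorem on strong leaves goes back to \cite{BBI1} and
\cite{HHU-nil}. Injectivity of the semiconjugacy is also the strategy of
\cite[Section 5]{HU}, under additional hypotheses of absolute partial
hyperbolicity and quasi-isometry. That the semiconjugacy sends $us$-leaves to
linear planes is a step in \cite[Section 3]{HS}, where Potrie's results are
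used.

\section{Definitions}

A diffeomorphism $f$ of a closed 3-manifold $M$ is \emph{partially hyperbolic}
if $TM$ is the sum of three continuous invariant line bundles $\Es$, $\Ec$,
$\Eu$ such that, for some Riemannian metric and at every point,
\[
    \|Tf|_{\Es}\| < \|Tf|_{\Ec}\| < \|Tf|_{\Eu}\|
    \quad \text{and} \quad
    \|Tf|_{\Es}\| < 1 < \|Tf|_{\Eu}\|.
\]
The bundles $\Es$ and $\Eu$ integrate uniquely to the stable and unstable
foliations $\Ws$ and $\Wu$. We call $f$ \emph{accessible} if every two points
are joined by a finite chain of stable and unstable arcs. We call it
\emph{conservative} if some invariant probability measure is equivalent to
Lebesgue measure, and ergodicity refers to that measure.

Foliations are of class $C^0$, and transversals are topological. A
\emph{foliation box} for a foliation by surfaces is a chart $D^2 \times (0,1)$,
with $D^2$ an open disc, in which the plaques are the sets $D^2 \times \{t\}$.
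An embedded torus is \emph{incompressible} if its fundamental group injects
into that of $M$.

\begin{notation}
    We also write $A$ for the matrix of the automorphism, and
    $\R^3 = \Es_A \oplus \Eu_A$ for its splitting into contracted and expanded
    subspaces. For $x \in \R^3$, the sets $\Ws(x)$ and $\Wu(x)$ are leaves of
    the lifted foliations of $f$.
\end{notation}

\section{Outline and Externalities}

The structure theorem provides a foliation without compact leaves which
contains an invariant lamination $\Gamma$ tangent to $\Es \oplus \Eu$. On the
universal cover, its leaves lie in parallel slabs of bounded width. Iterating,
we find an eigen-covector $\ell$ of $A$ such that $\phi = \ell \circ H$ is
constant on the leaves of the lamination, where $H$ is the lifted semiconjugacy.
By recurrence, $\phi$ is not constant on any unbounded open set. As the sets
$\{\phi > t\}$ and $\{\phi < t\}$ are connected, this forces each level set of
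$\phi$ to be a single leaf. Finally, we show that $H$ is injective on each
leaf.

Besides Theorem \ref{accerg} and basic topology, the proof relies on the four
results below.

\begin{thm}
    [Hertz-Hertz-Ures {\cite[Theorem 1.6]{HHU-nil}}] \label{structure}
    Assume that $f$ is a conservative, non-accessible, partially hyperbolic
    diffeomorphism of a closed 3-manifold $M$, and that $M$, $\Es$, $\Ec$, and
    $\Eu$ are orientable. Then $\Es \oplus \Eu$ is tangent to one of the
    following:
    \begin{enumerate}
        \item a periodic incompressible torus;
        \item a non-empty closed invariant lamination which extends to a
        foliation of $M$, possibly not invariant, with no compact leaf;
        \item an invariant Reebless foliation of $M$.
    \end{enumerate}
\end{thm}

The published theorem also describes the dynamics on the boundary leaves in the
second case. We do not need that part.

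\begin{thm}
    [Novikov \cite{Novikov}, Solodov \cite{Solodov}] \label{novikov}
    For a transversely oriented Reebless foliation of $\T^3$ by surfaces, the
    fundamental group of each leaf injects into $\pi_1(\T^3)$, and no closed
    transversal is null-homotopic.
\end{thm}

We use this through its standard consequence for a transversely oriented
foliation with no compact leaf. Each lifted leaf is a plane which meets every
transversal at most once, and so meets every foliation box in at most one
plaque. It is therefore properly embedded and cuts $\R^3$ into two components.

The analogous fact in dimension two is a form of the Poincar\'e--Bendixson
theorem.

\begin{prop}
    [see \cite{HR}] \label{planar}
    In a foliation of the plane by curves, each leaf meets every transversal at
    most once, is a properly embedded line, and cuts the plane into two
    components.
\end{prop}

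\begin{thm}
    [Franks \cite{Franks}] \label{franks}
    Let $F:\R^3 \to \R^3$ be a lift of a homeomorphism of $\T^3$ homotopic to
    the hyperbolic automorphism $A$. There is a continuous map
    $H:\R^3 \to \R^3$ such that $H \circ F = A \circ H$ and $H(x+z) = H(x)+z$
    for all $x \in \R^3$ and $z \in \Z^3$.
\end{thm}

The map of $\T^3$ induced by $H$ is the \emph{Franks semiconjugacy}. The number
$K = \sup_x \|H(x) - x\|$ is finite, and for all $x,y \in \R^3$ and $n \in \Z$,
\begin{equation} \label{shadow}
    \bigl\| \bigl(F^n(x) - F^n(y)\bigr) - A^n\bigl(H(x) - H(y)\bigr) \bigr\|
    \le 2K.
\end{equation}
Letting $n \to +\infty$ or $n \to -\infty$ gives
\begin{equation} \label{strong}
    H(\Ws(x)) \subset H(x) + \Es_A
    \quad \text{and} \quad
    H(\Wu(x)) \subset H(x) + \Eu_A.
\end{equation}

\section{The proof}

Let $f$ be as in Theorem \ref{nonaccthm}, and fix $F$ and $H$ as above. The goal
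is to show that $H$ is a homeomorphism.

Replacing the lattice $\Z^3$ by $2\Z^3$ lifts $f$ to a finite cover and
preserves the hypotheses, without changing $F$ or $H$. It makes every line
bundle orientable and every foliation by surfaces transversely orientable. We do
this whenever needed, and rescale so that the lattice is again $\Z^3$.

For $k \ne 0$, the matrix $A^k$ has no rational eigenvalue, since such an
eigenvalue would be $\pm 1$. Hence \emph{$A^k$ preserves no rational line and no
rational plane}.

\begin{prop} \label{foliation}
    There is a transversely oriented foliation $\F$ of $\T^3$ with no compact
    leaf, and a non-empty closed $f$-invariant union $\Gamma$ of leaves of $\F$,
    each tangent to $\Es \oplus \Eu$.
\end{prop}
\begin{proof}
    The fundamental group of an incompressible torus $T$ spans a rational plane
    $P \subset \R^3$. If $f^k(T) = T$, then $A^k(P) = P$, which excludes the
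    first case of Theorem \ref{structure}. The second case is the desired
    conclusion.

    In the third case, take $\Gamma = \T^3$. A compact leaf $T$ would be a
    torus, as it carries a line field, and would be incompressible by Theorem
    \ref{novikov}. The leaf $f(T)$ differs from $T$, so it is disjoint from $T$.
    A loop has intersection number zero with $T$ only if its class lies in $P$.
    Applied to the loops in $f(T)$, this gives $A(P) = P$, which is impossible.
\end{proof}

Let $\tF$ and $\tG$ be the lifts to $\R^3$. The leaves of $\tF$ are properly
embedded planes. In particular, they are unbounded.

\begin{lemma} \label{inleaf}
    Let $L$ be a leaf of $\tG$ and $p \in L$. Then $\Ws(p)$ and $\Wu(p)$ are
    unbounded subsets of $L$. If $p$ is interior to an unstable arc, then
    $\Ws(p)$ separates the endpoints of the arc in $L$. The same holds with
    stable and unstable exchanged.
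\end{lemma}
\begin{proof}
    By unique integrability, $\Ws$ and $\Wu$ restrict to transverse foliations
    of the plane $L$. By Proposition \ref{planar}, their leaves are properly
    embedded in $L$, and hence in $\R^3$. Also, $\Ws(p)$ cuts $L$ in two, and
    the arc crosses it at $p$ and nowhere else.
\end{proof}

\begin{lemma} \label{slab}
    There are a non-zero linear form $\ell_0$ on $\R^3$ and a constant $C$ such
    that $|\ell_0(x-y)| \le C$ whenever $x$ and $y$ lie on the same leaf of
    $\tF$.
\end{lemma}
\begin{proof}
    Write $x \prec y$ if a positively oriented transversal runs from the leaf of
    $x$ to the leaf of $y$. Since the endpoints of a transversal can be slid
    along leaves, this relation is transitive and open. It is invariant under
    $\Z^3$, and $x \prec x$ never holds.

    Let $O$ be the projection of $\{y : 0 \prec y\}$ to $\T^3$. It is a
    non-empty open union of leaves, and if it contains a plaque of a foliation
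    box, it contains all higher plaques. So $\partial O$ meets each box in at
    most one plaque, and is therefore a union of compact leaves. As there are
    none, $O = \T^3$. Thus the open sets $\{y : z \prec y\}$ with $z \in \Z^3$
    cover $\R^3$, and likewise so do the sets $\{y : y \prec z\}$. Finitely many
    of each kind cover the unit cube. Hence there is $R$ such that every
    $x \in \R^3$ has lattice points $x^- \prec x \prec x^+$ within distance $R$
    of it.

    The set $S = \{z \in \Z^3 : 0 \prec z\}$ is closed under addition and does
    not contain $0$. Its convex hull does not contain $0$ either: a vanishing
    convex combination of integer vectors can be chosen with rational
    coefficients, and clearing denominators would put $0$ in $S$. So some linear
    form $\ell_0$ of norm one is non-negative on $S$.

    If $x$ and $y$ lie on the same leaf, then $x^- \prec y^+$, that is,
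    $y^+ - x^- \in S$. Therefore $\ell_0(y-x) \ge -2R$, and by symmetry we may
    take $C = 2R$.
\end{proof}

\begin{prop} \label{coordinate}
    There is a linear form $\ell$, injective on $\Z^3$, such that
    $\ell \circ A = \lambda \ell$ with $|\lambda| \ne 0,1$, and such that
    $\phi = \ell \circ H$ is constant on each leaf of $\tG$.
\end{prop}
\begin{proof}
    Consider the $A$-invariant subspace
    \[
        V = \Bigl\{ v \in \R^3 : \sup_{n \in \Z} |\ell_0(A^n v)| < \infty \Bigr\}.
    \]
    The transpose of $A$ is hyperbolic, so the sequence of forms
    $\ell_0 \circ A^n$ is unbounded and $V \ne \R^3$.

    If $x$ and $y$ lie on the same leaf of $\tG$, then so do $F^n(x)$ and
    $F^n(y)$ for all $n \in \Z$. Lemma \ref{slab} and \eqref{shadow} then give
    $H(x) - H(y) \in V$. The stable and unstable leaves in $\tG$ are unbounded,
    so $H$ is not constant on them. By \eqref{strong}, $V$ contains non-zero
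    vectors of both $\Es_A$ and $\Eu_A$. Hence $V$ is a plane.

    Let $\ell$ be a linear form with kernel $V$. Then
    $\ell \circ A = \lambda \ell$ for an eigenvalue $\lambda$ of $A$. The span of
    $V \cap \Z^3$ is a proper rational invariant subspace, so it is zero.
\end{proof}

Note that $\ell(\Z^3)$ is dense in $\R$, that $\phi - \ell$ is bounded, and that
\[
    \phi \circ F = \lambda \phi
    \quad \text{and} \quad
    \phi(x+z) = \phi(x) + \ell(z) \quad \text{for } z \in \Z^3.
\]

\begin{lemma} \label{connected}
    For every $t \in \R$, the sets $\{\phi > t\}$ and $\{\phi < t\}$ are
    connected.
\end{lemma}
\begin{proof}
    Let $x$ and $y$ lie in the same one of these sets. Choose $n \in \Z$ with
    $|\lambda^n|$ very large. Then $\phi - \lambda^n t$ is very large in modulus,
    with the same sign, at $F^n(x)$ and $F^n(y)$. As $\phi - \ell$ is bounded and
    $\ell$ is linear, $\phi \ne \lambda^n t$ on the straight segment between these
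    two points. The image of the segment under $F^{-n}$ is a path from $x$ to $y$
    on which $\phi \ne t$.
\end{proof}

\begin{lemma} \label{recurrence}
    If $\phi$ is constant on an open set $U \subset \R^3$, then $U$ is bounded.
\end{lemma}
\begin{proof}
    The set $H(U)$ lies in an affine plane $P = \ell\inv(t)$. Consider the group
    of those maps $v \mapsto A^k v + z$, with $k \in \Z$ and $z \in \Z^3$, which
    preserve $P$. As $\ell$ is injective on $\Z^3$, it contains no non-trivial
    translation. So the exponent $k$ embeds the group in $\Z$, and it has a
    single generator $g$.

    Let $B \subset U$ be an arbitrarily small ball around a point $x$. By
    Poincar\'e recurrence on $\T^3$, there are $y \in B$, $k \ge 1$, and
    $z \in \Z^3$ with $F^k(y) + z \in B$. Then $H(y)$ and $A^k H(y) + z$ both lie
    in $H(B) \subset P$. The map $v \mapsto A^k v + z$ permutes the planes
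    parallel to $P$, so it preserves $P$ and is a non-zero power of $g$.

    It follows that $g$ is a hyperbolic affine map of $\R^3$ and that $H(x)$ is
    non-wandering for $g$. The only non-wandering point of such a map is its
    fixed point. Thus $H$ is constant on $U$, and $U$ has diameter at most $2K$.
\end{proof}

\begin{prop} \label{levels}
    $\tG = \R^3$, and each level set of $\phi$ is a single leaf.
\end{prop}
\begin{proof}
    Let $Y \subset \phi\inv(t)$ be a union of one or two leaves of $\tG$. Each
    component of $\R^3 \setminus Y$ is open and contains a leaf of $\tF$, so it
    is unbounded. By Lemma \ref{recurrence}, it has a point where $\phi \ne t$.
    By Lemma \ref{connected}, it then contains $\{\phi > t\}$ or $\{\phi < t\}$.
    So there are at most two components. One leaf cuts $\R^3$ into two pieces,
    and two leaves cut it into three. Hence $\phi\inv(t)$ contains at most one
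    leaf of $\tG$, and such a leaf separates $\{\phi > t\}$ from $\{\phi < t\}$.

    Suppose $U$ is a component of $\R^3 \setminus \tG$. It too is open and
    contains a leaf of $\tF$, so $\phi(U)$ is a non-trivial interval by Lemma
    \ref{recurrence}. The set $\phi(\tG)$ is invariant under translation by
    $\ell(\Z^3)$, and is therefore dense. So some leaf of $\tG$ has its level $t$
    in the interior of $\phi(U)$. The connected set $U$ meets both sides of this
    leaf without meeting the leaf, a contradiction.
\end{proof}

In particular, two points with the same image under $H$ lie on the same leaf.

\begin{cor} \label{paths}
    There is $D > 0$ such that any two points with the same image under $H$ are
    joined, inside their leaf, by a path of diameter at most $D$.
\end{cor}
\begin{proof}
    The set of pairs $(x,y)$ with $H(x) = H(y)$ is closed and satisfies
    $\|x-y\| \le 2K$, so it is compact modulo $\Z^3$. It suffices to find a bound
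    near one such pair. Cover a path from $x$ to $y$ in their leaf by a finite
    chain of bounded foliation boxes. For a nearby pair $(x',y')$ in the set, the
    leaf of $x'$ follows this chain into the last box. It arrives in the plaque
    of $y'$, because it contains $y'$ and meets that box in only one plaque.
\end{proof}

\begin{lemma} \label{stronginj}
    $H$ is injective on every stable leaf and every unstable leaf.
\end{lemma}
\begin{proof}
    Suppose $H$ identifies the endpoints of a non-trivial unstable arc $I$. Then
    it identifies the endpoints $x_n$ and $y_n$ of $I_n = F^n(I)$ for each
    $n \ge 0$. Join them by a path $\sigma_n$ as in Corollary \ref{paths}. If $p$
    is interior to $I_n$, then by Lemma \ref{inleaf} the leaf $\Ws(p)$ meets
    $\sigma_n$ in some point $q$. By \eqref{strong},
    \[
        H(q) - H(x_n) = \bigl(H(q) - H(p)\bigr) + \bigl(H(p) - H(x_n)\bigr)
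    \]
    is the decomposition of the left side along $\Es_A \oplus \Eu_A$. The left
    side has norm at most $D + 2K$. So $H(p) - H(x_n)$ is bounded independently
    of $p$ and $n$, and the arcs $I_n$ have uniformly bounded diameter.

    Their lengths, however, tend to infinity. After translating by integer
    vectors and passing to a subsequence, their midpoints converge. By continuity
    of $\Wu$, the whole unstable leaf of the limit point is bounded,
    contradicting Lemma \ref{inleaf}. For stable leaves, use $F\inv$ in place of
    $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{nonaccthm} and \ref{mainthm}]
    Suppose $x$ and $y$ are sufficiently close and $H(x) = H(y)$. They lie on the
    same leaf, and hence on the same plaque of a small foliation box. As $\Wu$
    and $\Ws$ are transverse in the plaque, there is a point
    $p \in \Wu(x) \cap \Ws(y)$. By \eqref{strong},
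    \[
        H(p) - H(x) = H(p) - H(y) \in \Eu_A \cap \Es_A = \{0\},
    \]
    and Lemma \ref{stronginj} gives $x = p = y$.

    Thus $H$ is locally injective, and by invariance of domain it is a local
    homeomorphism. Being at finite distance from the identity, it is proper. It is
    therefore a covering map of $\R^3$, hence a homeomorphism, and it descends to
    a conjugacy between $f$ and $A$. This proves Theorem \ref{nonaccthm}. Theorem
    \ref{mainthm} follows by Theorem \ref{accerg}.
\end{proof}

\begin{remark}
    The proof also shows that $\Es \oplus \Eu$ is integrable and that $H$ takes
    its leaves to the planes parallel to $V$. Apart from the appeals to Theorems
    \ref{accerg} and \ref{structure}, the invariant measure enters only in Lemma
    \ref{recurrence}, which needs only that every point of $\T^3$ is
    non-wandering.
\end{remark}

\end{document}
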